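\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pS}{p_{\mathrm{Str}}}

\begin{document}

\title[Blow-up for the semilinear MGT equation]
{A short proof of the nonexistence of global solutions for the semilinear
Moore--Gibson--Thompson equation in the conservative case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Palmieri proved blow-up, with upper bounds for the lifespan, for the
conservative Moore--Gibson--Thompson equation with nonlinearity $|u|^p$, when
$1<p\leqslant\pS(n)$ for $n\geqslant2$ and $p>1$ for $n=1$. Here $\pS(n)$ is
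the Strauss exponent. We deduce their subcritical and critical theorems from
one separable first order differential inequality. It is obtained by testing
the equation with the time translates of an algebraic solution of the free
wave equation and applying Hilbert's integral inequality in the translation
parameter. The proof uses no iteration, slicing or special functions, and it
works under weaker assumptions on the data.
\end{abstract}

\maketitle

\section{Introduction}

The Moore--Gibson--Thompson (MGT) equation
$\tau u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=0$ describes sound waves in a
fluid with relaxation time $\tau$. It is dissipative for $0<\tau<\beta$,
whereas for $\tau=\beta$ it has a conserved energy (see \cite{KLM}). This note
concerns the semilinear problem in the latter case,
\begin{equation}\label{MGT}
\begin{cases}
\beta u_{ttt}+u_{tt}-\Delta u-\beta\Delta u_t=|u|^p, & x\in\R^n,\ t>0,\\
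(u,u_t,u_{tt})(0,x)=\varepsilon(u_0,u_1,u_2)(x), & x\in\R^n,
\end{cases}
\end{equation}
where $\beta>0$, $p>1$ and $\varepsilon>0$. The operator on the left is
$(1+\beta\partial_t)\Box$, with $\Box\doteq\partial_t^2-\Delta$.

We first review the earlier work. Put
\[
\theta\doteq 2+(n+1)p-(n-1)p^2 .
\]
For $n\geqslant2$ the Strauss exponent $\pS(n)$ is the positive zero of
$\theta$, while $\theta>0$ for every $p>1$ if $n=1$. For the wave equation
$\Box u=|u|^p$, the study of blow-up in the range $\theta\geqslant0$ began
with John \cite{John}, and the critical case in high dimensions was settled by
Yordanov and Zhang \cite{YZ} and by Zhou \cite{Zhou}. The sharp upper bound
for the lifespan in that case is due to Takamura and Wakasa \cite{TW}; other
proofs are in \cite{ZH,WY,ISW}. For \eqref{MGT}, Chen and Palmieri
\cite[Theorems 4.1 and 5.1]{CP} showed, under sign conditions on the data,
that the lifespan is at most $C\varepsilon^{-2p(p-1)/\theta}$ if $\theta>0$,
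and at most $\exp(C\varepsilon^{-p(p-1)})$ if $\theta=0$. They use two
different iterations, both combined with the slicing method of \cite{AKT}. The
critical one also relies on estimates for the auxiliary functions of
\cite{WY}.

The simplest approach to such bounds in all dimensions that we know of, and
the closest to ours, is the test function method of Ikeda, Sobajima and Wakasa
\cite{ISW} for the wave equation. See \cite{MYFY,FHMS} for test function
arguments applied to MGT equations, and \cite{ITW} for a recent use of the
method. In \cite{ISW} the equation is tested with one fixed time translate of
\begin{equation}\label{V}
V(t,x)\doteq t\,(t^2-|x|^2)^{-\frac{n+1}{2}},
\end{equation}
and the nonlinear term is discarded. This gives a lower bound for the
space-time integral of $|u|^p$. A second test function is then needed. In the
critical case it is a hypergeometric solution of the wave equation, and the
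proof requires its behavior near the light cone, a logarithmic $L^{p'}$
estimate, and a further lemma, based on \cite{IS}, that turns the resulting
inequalities into a lifespan bound.

Our observation is that the first test function already suffices. We keep the
nonlinear term and let the translation parameter $s$ vary. The error caused by
the time cut-off is then an integral with kernel $1/(s+y)$, where $y$ is the
radial distance from the boundary of the light cone. Taking the $L^p$ norm in
$s$ and using Hilbert's inequality, we find a functional $U$ such that
\[
U'(\lambda)\gtrsim\lambda^{\frac\theta2-1}U(\lambda)^p .
\]
One integration gives both theorems of \cite{CP}; they are contained in
Theorem \ref{Thm}, which is stated and proved in Section \ref{Sec3}.

Several ingredients are borrowed. The function \eqref{V}, its normalized
translates and the time cut-off are those of \cite{ISW}. Powers of cut-off
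functions are standard in the test function method \cite{MP}, and first order
differential inequalities in the scale of the cut-off appear in \cite{IS}. The
$L^p$ boundedness of a one-dimensional integral operator was already used for
the critical case in \cite{YZ}, together with the Radon transform. What we add
is the way in which these tools close into a single inequality,
Proposition \ref{Prop}.

Section \ref{Sec2} contains two elementary lemmas, Section \ref{Sec3} the
blow-up result, and Section \ref{Sec4} some further consequences of the proof.

\medskip
\noindent\textbf{Notation:} We set $m\doteq(n-1)/2$ and $p'\doteq p/(p-1)$. The
data are supported in $B_R\doteq\{|x|\leqslant R\}$, where $R\geqslant1$
without loss of generality, and
$\mathcal K\doteq\{(t,x):t\geqslant0,\ |x|\leqslant t+R\}$. The relation
$A\lesssim B$ means $A\leqslant CB$ with $C>0$ depending at most on
$n,p,\beta,R,u_0,u_1,u_2$. The symbol $\iint$ denotes integration over
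$(0,T)\times\R^n$.

\section{Auxiliary functions and Hilbert's inequality}\label{Sec2}

For $s\geqslant2R$ we define
\[
\Psi_s(t,x)\doteq s^nV(t+s,x),\qquad \rho\doteq t+s-|x| .
\]
On $\mathcal K$ we have $\rho\geqslant s-R\geqslant s/2\geqslant1$. In
particular, $\Psi_s$ is smooth in a neighborhood of $\mathcal K$.

\begin{lem}\label{LemPsi}
For $s\geqslant2R$, the following properties hold on $\mathcal K$:
\begin{itemize}
\item[(i)] $\Box\Psi_s=0$;
\item[(ii)] $\Psi_s(t,x)\geqslant(1+t/s)^{-n}$ and
$-\partial_t\Psi_s(0,x)\geqslant n/s$;
\item[(iii)] $|\partial_t^j\Psi_s(t,x)|\lesssim s^m(t+s)^{-m}\rho^{-j}$ for
$j=0,1,2$.
\end{itemize}
\end{lem}

\begin{proof}
Write $V=tQ^{-m-1}$ with $Q\doteq t^2-|x|^2$. Since $n=2m+1$, differentiation
gives $\Box Q^{-m-1}=4(m+1)Q^{-m-2}$. Hence
\[
\Box V=t\,\Box Q^{-m-1}+2\,\partial_tQ^{-m-1}=0,
\qquad -V_t=(nt^2+|x|^2)\,Q^{-m-2}.
\]
This proves (i), and (ii) follows from $Q\leqslant t^2$. Next,
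\[
\Psi_s=s^n\,(t+s)\,(t+s+|x|)^{-m-1}\rho^{-m-1},
\]
so $\rho\geqslant s/2$ gives (iii) for $j=0$. Each of $t+s$, $t+s+|x|$ and
$\rho$ has time derivative $1$ and is at least $\rho$. Therefore, by the
Leibniz rule, $|\partial_t^j\Psi_s|\lesssim\rho^{-j}\Psi_s$.
\end{proof}

The second lemma is classical \cite[Chapter IX]{HLP}. We include its short
proof.

\begin{lem}[Hilbert's inequality]\label{LemH}
Let $1<p<\infty$ and let $h\in L^p(0,\infty)$ be nonnegative. Then
\[
\int_0^\infty\Big(\int_0^\infty\frac{h(y)}{s+y}\dd y\Big)^p\dd s
\lesssim\int_0^\infty h(y)^p\dd y .
\]
\end{lem}

\begin{proof}
The inner integral equals $\int_0^\infty h(sz)(1+z)^{-1}\dd z$. By Minkowski's
inequality, its $L^p$ norm in $s$ is at most
$\|h\|_{L^p}\int_0^\infty z^{-1/p}(1+z)^{-1}\dd z$, and the last integral is
finite.
\end{proof}

\section{Blow-up result in the subcritical and critical cases}\label{Sec3}

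Throughout this section we write
\[
f\doteq u_0+\beta u_1,\qquad g\doteq u_1+\beta u_2 ,
\]
so that $\varepsilon f$ and $\varepsilon g$ are the Cauchy data of
$u+\beta u_t$.

\begin{defn}\label{Def}
Let $u_0,u_1,u_2\in L^1(\R^n)$ and $0<T\leqslant\infty$. A function
$u\in L^p_{\mathrm{loc}}([0,T)\times\R^n)$ is a weak solution to \eqref{MGT}
on $[0,T)$ if, for every $\varphi\in\mathcal C_0^\infty([0,T)\times\R^n)$,
\begin{equation}\label{weak}
\varepsilon\int_{\R^n}\big(g\varphi-f\varphi_t+\beta u_0\Box\varphi\big)
\big|_{t=0}\dd x+\iint|u|^p\varphi\dd x\dd t
=\iint u\,(1-\beta\partial_t)\Box\varphi\dd x\dd t .
\end{equation}
\end{defn}

Two notions of energy solution are used in \cite{CP}, and we check that both
imply \eqref{weak}. In either case $u$ belongs to
$\bigcap_{j=0}^2\mathcal C^j([0,T),H^{2-j}(\R^n))$ and to
$L^p_{\mathrm{loc}}([0,T)\times\R^n)$, with $u(0)=\varepsilon u_0$ and
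$u_t(0)=\varepsilon u_1$. (The last condition is part of \eqref{MGT}. It is
tacit in \cite[Definition 4.1]{CP}, and is used in the integration by parts
that follows that definition.)

For $w\doteq u+\beta u_t$, the identity in \cite[Definition 4.1]{CP} gives
\[
\iint(\nabla w\cdot\nabla\varphi-w_t\varphi_t)\dd x\dd t
=\varepsilon\int_{\R^n}g\varphi|_{t=0}\dd x+\iint|u|^p\varphi\dd x\dd t ,
\]
and moving all derivatives onto $\varphi$ yields \eqref{weak}. The identity in
\cite[Definition 5.1]{CP} gives, after an integration by parts, for every test
function $\psi$,
\begin{align*}
\iint u\,\Box\psi\dd x\dd t
&=\varepsilon\int_{\R^n}(u_1\psi-u_0\psi_t)|_{t=0}\dd x\\
&\quad+\iint\Big(\varepsilon\,\mathrm e^{-t/\beta}(u_2-\Delta u_0)
+\frac1\beta\int_0^t\mathrm e^{(r-t)/\beta}|u(r,x)|^p\dd r\Big)\psi\dd x\dd t .
\end{align*}
Choose $\psi=\varphi-\beta\varphi_t$. Then
$\int_r^T\mathrm e^{(r-t)/\beta}\psi(t,x)\dd t=\beta\varphi(r,x)$, so the
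second line equals
\[
\varepsilon\beta\int_{\R^n}(u_2\varphi-u_0\Delta\varphi)|_{t=0}\dd x
+\iint|u|^p\varphi\dd x\dd t ,
\]
and we obtain \eqref{weak} again.

\begin{thm}\label{Thm}
Let $p>1$ if $n=1$, and $1<p\leqslant\pS(n)$ if $n\geqslant2$. Let
$u_0,u_1,u_2\in L^1(\R^n)$ be supported in $B_R$, and suppose that $f$ and $g$
are nonnegative and not both zero. Let $\varepsilon>0$, and let $u$ be a weak
solution to \eqref{MGT} on $[0,T)$ with support in $\mathcal K$. Then
$T<\infty$. Moreover, for $0<\varepsilon\leqslant1$,
\[
T\leqslant
\begin{cases}
C\varepsilon^{-\frac{2p(p-1)}{\theta}}
 & \text{if $n=1$, or if $n\geqslant2$ and $p<\pS(n)$},\\[2pt]
\exp\big(C\varepsilon^{-p(p-1)}\big)
 & \text{if $n\geqslant2$ and $p=\pS(n)$},
\end{cases}
\]
where $C>0$ depends neither on $\varepsilon$ nor on $u$.
\end{thm}

\begin{rem}
In \cite{CP} the data are nonnegative, compactly supported and square
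integrable, with $u_0\not\equiv0$. Hence $f,g\geqslant0$ and $f\not\equiv0$,
so Theorem \ref{Thm} contains \cite[Theorems 4.1 and 5.1]{CP}. The additional
assumption $u_2-\Delta u_0\geqslant0$, made there in the critical case, is not
needed.
\end{rem}

\subsection{Differential inequality for the functional}

Let $u$ be as in Theorem \ref{Thm}. We may assume $T>3R$, since otherwise the
conclusion is trivial. Fix an integer $k\geqslant3p'$ and a smooth
nonincreasing function $\eta$ with $\eta=1$ on $[0,1/2]$ and $\eta=0$ on
$[1,\infty)$. Put $\chi_\lambda(t)\doteq\eta(t/\lambda)^k$. The derivatives of
$\chi_\lambda$ are supported in $[\lambda/2,\lambda]$, and
$k-3\geqslant k/p$ implies
\begin{equation}\label{cut}
|\chi_\lambda^{(i)}|\lesssim\lambda^{-i}\chi_\lambda^{1/p}
\qquad\text{for } i=1,2,3 .
\end{equation}
For $s,\lambda\in[2R,T)$ we introduce
\begin{gather*}
D(s)\doteq\int_{\R^n}\Big(g+\frac fs\Big)\dd x>0,\qquad
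F(s)\doteq\iint|u|^p\chi_s\dd x\dd t,\\
H(s)\doteq s^{-m}\big(\varepsilon D(s)+F(s)\big),\qquad
U(\lambda)\doteq\int_{2R}^\lambda H(s)^p\dd s .
\end{gather*}
By the support condition and dominated convergence, $F$ is finite and
continuous. Thus $U$ is of class $\mathcal C^1$, and it is positive for
$\lambda>2R$.

\begin{prop}\label{Prop}
For every $\lambda\in(2R,T)$ we have
\begin{equation}\label{ODI}
U'(\lambda)\gtrsim\lambda^{\frac\theta2-1}U(\lambda)^p .
\end{equation}
\end{prop}

\begin{proof}
Let $2R\leqslant s\leqslant\lambda$, and take $\varphi=\chi_\lambda\Psi_s$ in
\eqref{weak}. This is allowed: by the support conditions, we may multiply
$\varphi$ by a cut-off function equal to $1$ near the compact set
$\mathcal K\cap\{t\leqslant\lambda\}$ without changing any term.

We begin with the left-hand side of \eqref{weak}. Near $t=0$ we have
$\varphi=\Psi_s$ and $\Box\varphi=0$. By Lemma \ref{LemPsi} (ii), the term
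containing the data is at least $\varepsilon D(s)$. Since
$\chi_\lambda\geqslant\chi_s$ and $\chi_s$ vanishes for $t\geqslant s$, the
same lemma gives $\varphi\geqslant2^{-n}\chi_s$ on $\mathcal K$. So the
left-hand side is at least $2^{-n}s^mH(s)$.

On the right-hand side,
$\Box\varphi=\chi_\lambda''\Psi_s+2\chi_\lambda'\partial_t\Psi_s$. Hence
$(1-\beta\partial_t)\Box\varphi$ is a linear combination of terms
$\chi_\lambda^{(i)}\partial_t^j\Psi_s$ with $i\geqslant1$ and
$i+j\in\{2,3\}$. These vanish unless $\lambda/2\leqslant t\leqslant\lambda$.
In that part of $\mathcal K$ we have $1\leqslant\rho\leqslant2\lambda$, and so
$\lambda^{-i}\rho^{-j}\lesssim\lambda^{-1}\rho^{-1}$. By \eqref{cut} and
Lemma \ref{LemPsi} (iii),
\[
|(1-\beta\partial_t)\Box\varphi|
\lesssim s^m\lambda^{-m-1}\rho^{-1}\chi_\lambda^{1/p}
\qquad\text{on }\mathcal K .
\]
Now use polar coordinates in $x$, with $y\doteq t+R-|x|\geqslant0$ in place of
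the radius. Since $\rho=s-R+y\geqslant(s+y)/2$, the identity \eqref{weak}
yields
\begin{equation}\label{key}
H(s)\lesssim\lambda^{-m-1}\int_0^\infty\frac{h(y)}{s+y}\dd y,
\qquad
h(y)\doteq\int_0^\lambda\int_{|x|=t+R-y}|u|\,\chi_\lambda^{1/p}\dd\sigma_x\dd t .
\end{equation}
Here $\mathrm d\sigma_x$ is the surface measure (the counting measure if
$n=1$), and spheres of negative radius are empty.

The function $h$ does not depend on $s$. For each $y$, the domain of
integration in its definition has measure
$\lesssim\lambda(\lambda+R)^{n-1}\lesssim\lambda^n$. H\"older's inequality on
this domain, followed by integration in $y$, gives
\[
\int_0^\infty h(y)^p\dd y\lesssim\lambda^{n(p-1)}F(\lambda)
\leqslant\lambda^{n(p-1)+m}H(\lambda).
\]
We raise \eqref{key} to the power $p$, integrate over $s\in[2R,\lambda]$ and
apply Lemma \ref{LemH}. As $n=2m+1$, the result is
\[
U(\lambda)\lesssim\lambda^{-(m+1)p+n(p-1)+m}H(\lambda)
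=\lambda^{mp-m-1}\,U'(\lambda)^{1/p}.
\]
This is \eqref{ODI}, because $p(m+1-mp)=\theta/2-1$.
\end{proof}

\subsection{Upper bound estimate for the lifespan}

By \eqref{ODI} we have $-(U^{1-p})'\gtrsim\lambda^{\theta/2-1}$. Since
$U^{1-p}>0$, integration gives
\begin{equation}\label{final}
\int_{\lambda_0}^T\lambda^{\frac\theta2-1}\dd\lambda
\lesssim U(\lambda_0)^{-(p-1)}
\qquad\text{for every }\lambda_0\in(2R,T).
\end{equation}
Take $\lambda_0=3R$. From $H(s)\geqslant\varepsilon s^{-m}D(s)$ we get
$U(3R)\gtrsim\varepsilon^p$. The assumption on $p$ means $\theta\geqslant0$,
so \eqref{final} forces $T<\infty$, and
\[
T^{\theta/2}-(3R)^{\theta/2}\lesssim\varepsilon^{-p(p-1)}\quad\text{if }\theta>0,
\qquad\quad
\log\frac{T}{3R}\lesssim\varepsilon^{-p(p-1)}\quad\text{if }\theta=0 .
\]
For $\varepsilon\leqslant1$ the terms containing $R$ are absorbed into the
right-hand sides. Theorem \ref{Thm} is proved. \qed

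\section{Concluding remarks}\label{Sec4}

In low dimensions, \eqref{final} gives more than Theorem \ref{Thm} when
$g\not\equiv0$. Let $\theta>0$ and $\varepsilon\leqslant1$; we may assume
$T\geqslant8R$. Now $D(s)\gtrsim1$, and the choice $\lambda_0=T/2$ yields
\[
T^{\theta/2}\Big(\varepsilon^p\int_{2R}^{T/2}s^{-mp}\dd s\Big)^{p-1}\lesssim1 .
\]
The integral is comparable to $T^{1-mp}$ if $mp<1$, and to $\log(1+T)$ if
$mp=1$. Since $\theta/2+(p-1)(1-mp)=p\,(n+1-(n-1)p)$, we obtain
\[
T\lesssim
\begin{cases}
\varepsilon^{-\frac{p-1}{2}} & \text{if } n=1,\\
\varepsilon^{-\frac{p-1}{3-p}} & \text{if } n=2 \text{ and } 1<p<2,\\
a(\varepsilon) & \text{if } n=p=2,
\end{cases}
\]
where $a=a(\varepsilon)>0$ is defined by $\varepsilon^2a^2\log(1+a)=1$. These
bounds improve on those of \cite{CP}. They agree with the sharp ones for the
wave equation, for which we refer to \cite{Tak,KTW} and the references there.
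We do not prove lower bounds for the lifespan of \eqref{MGT}.

The pointwise signs of $f$ and $g$ were used only to bound the data term in
\eqref{weak} from below. As in \cite{ISW}, they can be replaced by the
condition $\int_{\R^n}g\dd x>0$. Indeed, $\Psi_s(0,\cdot)\to1$ and
$\partial_t\Psi_s(0,\cdot)\to0$ uniformly on the support of the data as
$s\to\infty$. After enlarging $R$, the proof therefore applies with
$D\equiv\frac12\int_{\R^n}g\dd x$.

Finally, Definition \ref{Def} and the proof of Theorem \ref{Thm} remain valid
for $\beta=0$. So all the bounds above follow from \eqref{ODI} for the
equation $\Box u=|u|^p$ as well. This includes the logarithmic case $n=p=2$,
where the argument of \cite{ISW} does not give the sharp bound, as noted in
\cite{ISW} and \cite{KTW}.

\end{document}
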